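\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathrm i}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sS}{\mathsf S}
\newcommand{\Rup}{\R^4_\uparrow}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
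\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Bernoulli-Exponential first passage percolation\\ from the diagonal to the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the joint fluctuations of the point to half-line passage times in Bernoulli-Exponential first passage percolation.
On the diffusive scale around the diagonal they converge to a four-parameter random field.
This limit is universal, and we give Fredholm determinant formulas for it.
Beyond the diffusive scale, in every direction and in every intermediate regime, the passage times converge to the directed landscape uniformly on compact sets.
The limit field also converges to the directed landscape under a large shear, which proves a conjecture of Vet\H o on the Airy process.
\end{abstract}

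\section{Introduction}

Barraquand and Corwin~\cite{BC17} defined Bernoulli-Exponential first passage percolation in the following way.
Fix $a,b>0$ and put $\rho=b/(a+b)$.
Every vertex of $\Z^2$ assigns weights to its two outgoing edges, independently of the other vertices.
With probability $\rho$ the edge to the right has weight $0$ and the upward edge has an exponential weight of rate $a$.
Otherwise the upward edge has weight $0$ and the edge to the right has an exponential weight of rate $b$.
Let $T^{\rm pp}(\bu;\bv)$ be the least weight of an up-right path from $\bu$ to $\bv$, and let
\begin{equation}
T(\bu;\bv)=\min_{\bz\in D_\bv}T^{\rm pp}(\bu;\bz),\qquad D_\bv=\{\bv+(-k,k):k=0,1,2,\dots\},
\end{equation}
be the point to half-line passage time.
The height of the percolation cluster of level $r$ is
\begin{equation}
H(n,r)=\max\{j-(1-\rho)N:T^{\rm pp}(\mathbf 0;(N-j,j))\le r\},\qquad N=\lfloor(a+b)n\rfloor.
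\end{equation}

A single passage time has Tracy--Widom fluctuations in a fixed direction above the diagonal $(bn,an)$ by~\cite{BC17}, and at distance of order $n^{2/3}$ from the diagonal by~\cite{BR19}.
Let $c_n=\sqrt{ab(a+b)n}$.
The main theorem of Vet\H o~\cite{Vet24} concerns the distance $\sqrt n$.
It says that $(a+b)c_n^{-1}H(n,s/c_n)$ has a limit law $H_s$ for each fixed $s>0$, and it gives this law as a Fredholm determinant.
The existence of a limit process in time is left open there, and an Airy process limit in space is conjectured.

In this paper we replace these one-point results by limit theorems for the whole field of passage times.
The first theorem needs no exact solvability.
Let $w_\bz$ be the weight of the upward edge at $\bz$.
We only assume the following.
\begin{itemize}
\item[(W)] The weights are non-negative, and every vertex has an outgoing edge of weight $0$.
The $w_\bz$ are i.i.d.\ with $\P(w=0)=1-\rho$ and $\P(0<w\le\eps)=(a\rho+o(1))\eps$ as $\eps\downarrow0$.
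\end{itemize}
We write $\Rup=\{(x,s;y,t)\in\R^4:s<t\}$ and rescale the lattice by
\begin{equation}
\pi_n(i,j)=\left(\frac{bj-ai}{c_n},\frac{i+j}{(a+b)n}\right).
\end{equation}

The formula for the limit uses four block operators.
Let $t>0$, and take increasing sequences $(x_k)_{k\le K}$, $(\alpha_k)_{k\le K}$, $(y_r)_{r\le R}$ and $(\beta_r)_{r\le R}$ with $z_{kr}=\beta_r-\alpha_k\ne0$.
The index $k$ refers to the space $L^2((-\infty,x_k],e^{2\lambda}\d\lambda)$, the index $r$ refers to $L^2([y_r,\infty),e^{2\lambda}\d\lambda)$, and each block is compressed to the corresponding spaces.
With $\mathcal Ig(\lambda)=\int_\lambda^\infty g$, set
\begin{equation}\label{limitops}
\begin{aligned}
\mathcal A_{kk'}&=\ind_{k\le k'}\,e^{(\alpha_{k'}-\alpha_k)\mathcal I},&
\mathcal S_{kr}(\lambda,\lambda')&=\frac{\ind_{z_{kr}>0}}{2\pi\I}\oint_0e^{-tv^2/2+(\lambda'-\lambda)v+z_{kr}/v}\,\frac{\d v}v,\\
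\mathcal B_{rr'}&=\ind_{r\le r'}\,e^{(\beta_{r'}-\beta_r)\mathcal I},&
\bar{\mathcal S}_{rk}(\lambda',\lambda)&=\frac1{2\pi\I}\int_{2+\I\R}e^{tv^2/2-(\lambda'-\lambda)v-z_{kr}/v}\,v\,\d v.
\end{aligned}
\end{equation}
Kernels are taken with respect to Lebesgue measure.
The symbol $\oint_p$ denotes integration over a small positively oriented circle around $p$, and vertical lines are oriented upwards.

\begin{theorem}\label{thm:field}
There is a field $\cT$ of finite random variables indexed by $\Rup$, whose law depends neither on $a,b$ nor on the weight distribution, with the following property.
Under {\rm(W)},
\begin{equation}\label{fieldconv}
c_nT(\bu_n;\bv_n)\stackrel\d\Longrightarrow\cT(x,s;y,t)\qquad\text{whenever}\quad(\pi_n(\bu_n);\pi_n(\bv_n))\to(x,s;y,t)\in\Rup,
\end{equation}
jointly for any finite number of such sequences.
Moreover,
\begin{equation}\label{fieldformula}
\P\big(\alpha_k+\cT(x_k,0;y_r,t)>\beta_r\text{ for all }k,r\big)=\det\big(I-\mathcal A^{-1}\mathcal S\mathcal B^{-1}\bar{\mathcal S}\big).
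\end{equation}
\end{theorem}

\begin{remark}
Take $K=R=t=1$, $x_1=\alpha_1=0$ and $\beta_1=s$.
Then $\bar{\mathcal S}\mathcal S$ is the transpose of the kernel $K_s$ of~\cite{Vet24}, with the line there oriented so that $K_0$ is the Gaussian density.
Hence $\cT(0,0;h,1)$ is the limiting passage time $T_h$ of that paper.
\end{remark}

The time process asked for in Remark 1.5 of~\cite{Vet24} is obtained as a consequence.

\begin{corollary}\label{cor:height}
Under {\rm(W)}, the processes $t\mapsto(a+b)c_n^{-1}H(tn,s/c_n)$ converge in distribution to continuous processes $H_s(t)$, uniformly on compact subsets of $[0,\infty)$ and jointly for finitely many $s>0$.
The events $\{H_s(t)<y\}$ have the same joint probabilities as the events $\{\cT(0,0;y,t)>s\}$.
\end{corollary}

We turn to larger distances from the diagonal.
For $\theta\in(0,1)$ let
\begin{equation}\label{constants}
\nu=\frac{\rho\theta^2(2-\rho-\rho\theta)}{(1+\theta)(1-\rho\theta)^2},\quad
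\mu=\frac{\rho(1-\theta)^3}{(1+\theta)(1-\rho\theta)^2},\quad
\gamma=\frac{\rho\theta^2(2-\rho+(1-2\rho)\theta)}{(1-\theta^2)(1-\rho\theta)^3}.
\end{equation}
As $\theta$ increases from $0$ to $1$, the direction $(\nu,1)$ turns from the vertical axis to the diagonal.
For a positive integer $m$ define
\begin{equation}\label{scales}
\ell=(\gamma m)^{1/3},\qquad\chi=2\ell^2\,\frac{1-\theta}{1+\theta},\qquad\sigma=\ell\,\frac{(1-\theta)^2}\theta,\qquad\Lambda=m\theta^2(1-\theta)^2.
\end{equation}
With the lattice point $[x,t]=(\lfloor\nu mt-\chi x\rfloor,\lfloor mt\rfloor)$, we put
\begin{equation}\label{defLm}
\cL_{m,\theta}(x,s;y,t)=\frac{\mu m(t-s)-aT([x,s];[y,t])}\sigma+\frac\chi\ell(y-x).
\end{equation}
Let $\cL$ be the directed landscape of~\cite{DOV22}.
By \emph{local uniform convergence in distribution} we mean that, in some coupling, the supremum of the difference over each compact subset of $\Rup$ tends to $0$ in probability.

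\begin{theorem}\label{thm:landscape}
In the Bernoulli-Exponential model, $\cL_{m,\theta}\to\cL$ locally uniformly in distribution along every sequence of pairs $(m,\theta)$ with $\Lambda\to\infty$.
If $\theta$ is fixed, then the same holds with $T^{\rm pp}$ in place of $T$.
\end{theorem}

\begin{remark}
In terms of the endpoint $(i,m)$, $i=\nu m$, the condition $\Lambda\to\infty$ says exactly that $i\to\infty$ and $(bm-ai)/\sqrt m\to\infty$.
This is the whole range in which the statement can be expected.
Within distance $O(\sqrt m)$ of the diagonal, $\P(T=0)$ stays bounded away from $0$.
For bounded $i$, Donsker's theorem leads to Brownian last passage across finitely many lines.
The other side of the diagonal is covered by reflecting the lattice and the half-line.
\end{remark}

\begin{theorem}\label{thm:shear}
Take a separable version of $\cT$ and write $\langle x,t\rangle=(ht+(3h/2)^{1/3}x,\,t)$.
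As $h\to\infty$,
\begin{equation}\label{shear}
\left(\frac32\right)^{4/3}h^{-5/3}\left(\frac{4h^3}{27}(t-s)+\left(\frac23\right)^{5/3}h^{7/3}(y-x)-\cT(\langle x,s\rangle;\langle y,t\rangle)\right)\to\cL(x,s;y,t)
\end{equation}
locally uniformly in distribution.
\end{theorem}

The process $\cL(0,0;y,1)+y^2$ is the stationary Airy process.
Thus the case $x=s=0$, $t=1$ of \eqref{shear} is Conjecture 1.11 of~\cite{Vet24}.
The landscape limit also holds for non-solvable weights at distances between $m^{1/2}$ and $m^{8/13}$ from the diagonal.
We do not expect the second exponent to be optimal.

\begin{corollary}\label{cor:universal}
Assume {\rm(W)} with $\P(0<w\le\eps)=a\rho\eps+O(\eps^2)$.
If $m^{-1/2}\ll1-\theta\ll m^{-5/13}$, then $\cL_{m,\theta}\to\cL$ locally uniformly in distribution.
\end{corollary}

The closest earlier field limits are for Bernoulli weights, that is, for the Sepp\"al\"ainen--Johansson model.
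This model converges to $\cL$ in a fixed direction~\cite{DV21}.
Around the diagonal its limit is the half-line version of the Brownian web distance~\cite{VV26,RVV26}, see also~\cite{Bel25,Rah26}, and the Brownian web distance converges to $\cL$ by~\cite{DZ24}.
Those limits around the diagonal are integer-valued and have scaling exponents $0:1:2$, whereas $\cT$ has exponents $-1:1:2$.
The lecture~\cite{Vet26}, which reports on work with Hairer, Ransford and Vir\'ag, presents the Bernoulli-Exponential model as a weighted version of the web distance.
We know of no published account of that part, and we claim no priority for the idea that a limit field exists.
We construct $\cT$ as a zero temperature limit of Howitt--Warren flows~\cite{HW09,SSS14}, and we do not prove a representation in terms of the Brownian web.

Bernoulli-geometric weights correspond to the generalized TASEP.
For that model, multi-point formulas and kernels between the Airy and Gaussian regimes appear in~\cite{DP20}, and formulas for general initial data appear in~\cite{MR23}.
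Our finite determinant is of the type found by Sch\"utz~\cite{Sch97}, and its reduction by a first hit decomposition follows the idea of~\cite{MQR21,NQR20}.
The step from the KPZ fixed point to the directed landscape is the characterization theorem of Dauvergne and Zhang~\cite{DZ24}.

Section~\ref{s:reformulation} contains an exact formula for several sources and several targets.
In Section~\ref{s:asymptotics} we state four asymptotic results and deduce Theorem~\ref{thm:field}; their proofs are in Section~\ref{s:proofs}.
The landscape limits are proved in Section~\ref{s:landscape}, using the tail estimates of Section~\ref{s:decay}.

\section{Reformulation of the passage times}\label{s:reformulation}

Multiplying the weights by $a$ and replacing $(a,b,n)$ by $(1,b/a,an)$ leaves all statements unchanged.
From now on $a=1$, so that $b=\rho/(1-\rho)$ and $c_n^2=b(1+b)n$.
The weights are Bernoulli-Exponential unless (W) is mentioned, and constants may depend on $\rho$.
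We write $\be_1,\be_2$ for the unit vectors and call $i+j$ the \emph{generation} of $(i,j)$.

The first lemma is known for Bernoulli weights~\cite[Proposition 2.1]{RVV26}; see~\cite{Ran24} for a related comparison.

\begin{lemma}\label{lem:free}
Under {\rm(W)}, the function $T$ does not change if all horizontal weights are set to $0$.
If $\bu\le\bv$ coordinatewise, then $T(\bu;\bv)$ is the least total vertical weight of an up-right path from $\bu$ to $\bv$.
\end{lemma}

\begin{proof}
Fix $\bv$ and let $G=T(\cdot\,;\bv)$.
In the generation of $\bv$, the function $G$ is non-increasing in the direction $\be_2-\be_1$.
Suppose that this holds in the generation following that of $\bz$.
Then
\begin{equation}\label{recursion}
G(\bz)=\min\big(w_\bz+G(\bz+\be_2),\,G(\bz+\be_1)\big).
\end{equation}
Indeed, both sides equal $G(\bz+\be_2)$ if $w_\bz=0$, and the horizontal edge is free if $w_\bz>0$.
Hence $G(\bz+\be_2)\le G(\bz)\le G(\bz+\be_1)$, which gives the monotonicity in the generation of $\bz$.
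By induction \eqref{recursion} always holds, and this is the first claim.
For the second claim, a path from $\bu$ to $D_\bv$ meets the row of $\bv$ weakly to the left of $\bv$, and from there it can go to $\bv$ for free.
\end{proof}

In particular, $T$ is subadditive on ordered triples of points, and its law is invariant under $(\bu;\bv)\mapsto(-\bv;-\bu)$.
Throughout the paper we write
\begin{equation}
\psi(q)=\frac q{1-q},\qquad\phi(q)=1-\rho q.
\end{equation}
For $k\in\Z$ and $m\ge0$ let
\begin{equation}\label{defF}
F_k^m(x)=\frac1{2\pi\I}\left(\oint_0+\ind_{x\le0}\oint_1\right)e^{-x\psi(q)}\phi(q)^m\,\frac{q^{k-1}}{1-q}\,\d q.
\end{equation}

\begin{lemma}\label{lem:det}
Let $\alpha(\cdot)$ and $\beta(\cdot)$ be non-increasing real functions on a finite interval $J\subset\Z$.
Then
\begin{equation}\label{finitedet}
\P\big(\alpha(i)+T((i,0);(j,m))>\beta(j)\text{ for all }i\le j\text{ in }J\big)=\det\big[F^m_{j-i}(\alpha(i)-\beta(j))\big]_{i,j\in J}.
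\end{equation}
\end{lemma}

\begin{proof}
Let $m=0$.
We have $F_0^0(x)=1$ for $x>0$, and $F_k^0(x)=0$ for $x>0$, $k\ge1$.
Also $F_k^0(x)=0$ for $x\le0$, $k\le0$, because the two contours merge into a large circle on which the integrand is $O(q^{-2})$.
If $\alpha(i)>\beta(i)$ for all $i$, then the matrix is triangular with unit diagonal.
If $\alpha(l)\le\beta(l)$ for some $l$, then all entries with $i\ge l\ge j$ vanish, and so does the determinant.
This proves the case $m=0$.

Let $\mathcal Dg(x)=g(x)-\int_0^\infty e^{-s}g(x+s)\,\d s$.
For small $q$, the operator $\mathcal D$ multiplies $e^{-x\psi(q)}$ by $q$.
For $x\le0$ we have $\int_0^{-x}e^{-s-(x+s)\psi}\,\d s=(1-q)(e^{-x\psi}-e^x)$, and the term $(1-q)e^x$ contributes nothing to $\oint_1$ in \eqref{defF}.
Therefore
\begin{equation}\label{ladder}
\mathcal DF_k^m=F_{k+1}^m,\qquad\E F_k^m(x+w)=(I-\rho\mathcal D)F_k^m(x)=F_k^{m+1}(x).
\end{equation}

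Assume \eqref{finitedet} for $m$, and consider $m+1$.
Crossing the bottom row turns $\alpha$ into the non-increasing profile $\alpha'(i)=\min(\alpha'(i-1),\alpha(i)+w_{(i,0)})$, where the first term is absent for $i=\min J$.
So the probability equals $\E\det[g_i(\alpha'(i))]_{i\in J}$, with the row vectors $g_i(x)=(F^m_{j-i}(x-\beta(j)))_{j\in J}$.
For $x'\ge x$, the lack of memory of the exponential law and \eqref{ladder} give
\begin{equation}
\E g_i(\min(x',x+w))=\E g_i(x+w)+\rho e^{-(x'-x)}g_{i-1}(x').
\end{equation}
We integrate out the variables $w_{(i,0)}$ in decreasing order of $i$, using this identity with $x=\alpha(i)$ and $x'=\alpha'(i-1)$.
At each step the last term is a multiple of the preceding row, so it can be dropped.
The $i$th row becomes $\E g_i(\alpha(i)+w)$, and \eqref{ladder} completes the induction.
\end{proof}

Now take integers $j_1>\dots>j_R\ge i_1>\dots>i_K$ and reals $\alpha_1<\dots<\alpha_K$, $\beta_1<\dots<\beta_R$, and let $z_{kr}=\beta_r-\alpha_k$.
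Let $V_z$ be the lower triangular matrix whose $(i,j)$ entry is the coefficient of $q^{i-j}$ in $e^{z\psi(q)}$.
The block index $k$ refers to sequences on $\{i\ge i_k\}$, and $r$ refers to sequences on $\{j\le j_r\}$.
Define
\begin{equation}\label{discreteops}
\begin{aligned}
\sA_{kk'}&=\ind_{k\le k'}V_{\alpha_{k'}-\alpha_k},&
\sS_{kr}(i,j)&=\frac{\ind_{z_{kr}\ge0}}{2\pi\I}\oint_1\frac{e^{z_{kr}\psi(q)}\phi(q)^mq^{j-i}}{q-1}\,\frac{\d q}q,\\
\sB_{rr'}&=\ind_{r\le r'}V_{\beta_{r'}-\beta_r},&
\bar\sS_{rk}(j,i)&=\frac1{2\pi\I}\oint_0\frac{1-q}{e^{z_{kr}\psi(q)}\phi(q)^mq^{j-i}}\,\frac{\d q}q.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:exact}
We have
\begin{equation}\label{exact}
\P\big(\alpha_k+T((i_k,0);(j_r,m))>\beta_r\text{ for all }k,r\big)=\det\big(I-\sA^{-1}\sS\sB^{-1}\bar\sS\big).
\end{equation}
\end{proposition}

\begin{proof}
The matrices $V_z$ and $\bar\sS_{rk}$ are lower triangular.
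Hence only the indices in $J=\{i_K,\dots,j_1\}$ matter on the right-hand side, and we restrict all matrices to $J$.
The left-hand side equals $\det M$, where $M$ is the matrix in \eqref{finitedet} for $\alpha(i)=\min\{\alpha_k:i_k\le i\}$ and $\beta(j)=\max\{\beta_r:j_r\ge j\}$.

Let $\Pi_k$ and $\Pi_r'$ be the projections to $\{i\ge i_k\}$ and $\{j\le j_r\}$.
Put $\Delta_k=\Pi_k-\Pi_{k-1}$ and $\Delta_r'=\Pi_r'-\Pi_{r+1}'$, where $\Pi_0=\Pi'_{R+1}=0$.
Let $\Phi$ be the lower triangular Toeplitz matrix of the power series $\phi^m/(1-q)$.
Separating the two contours in \eqref{defF}, we get
\begin{equation}
M=X\Phi Y-\sum_{k,r}\Delta_k\sS_{kr}\Delta_r',\qquad X=\sum_k\Delta_kV_{-\alpha_k},\qquad Y=\sum_rV_{\beta_r}\Delta_r'.
\end{equation}
The matrices $X,\Phi,Y$ are triangular with unit diagonal.
To invert $X$ and $Y$, let $P_k=V_{\alpha_k}\Pi_kV_{-\alpha_k}$ and $P_r'=V_{\beta_r}\Pi_r'V_{-\beta_r}$, and define
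\begin{equation}
H_k=(I-P_1)\cdots(I-P_{k-1})V_{\alpha_k}\Pi_k,\qquad H_r'=\Pi_r'V_{-\beta_r}(I-P'_{r+1})\cdots(I-P_R').
\end{equation}
Triangularity gives $(I-\Pi_{k-1})V_z\Pi_{k-1}=0$, hence $H_k=H_k\Delta_k$.
Since $P_K=I$, we have the telescoping sum
\[
\Big(\sum_kH_k\Big)X=\sum_k(I-P_1)\cdots(I-P_{k-1})P_k=I.
\]
So $X^{-1}\Delta_k=H_k$.
In the same way $H_r'=\Delta_r'H_r'$ and $P_1'=I$ imply $\Delta_r'Y^{-1}=H_r'$.
Expanding the products, and comparing with the finite Neumann series of $\sA^{-1}$ and $\sB^{-1}$, we find
\[
H_k=\sum_{k'}V_{\alpha_{k'}}\Pi_{k'}(\sA^{-1})_{k'k},\qquad H_r'=\sum_{r'}(\sB^{-1})_{rr'}\Pi'_{r'}V_{-\beta_{r'}}.
\]
Finally $\det M=\det(I-\Phi^{-1}\sum_{k,r}H_k\sS_{kr}H_r')$ and $\Pi_r'V_{-\beta_r}\Phi^{-1}V_{\alpha_k}\Pi_k=\bar\sS_{rk}$.
A cyclic permutation of the factors gives \eqref{exact}.
\end{proof}

\section{Asymptotic analysis}\label{s:asymptotics}

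We state four propositions here and prove them in Section~\ref{s:proofs}.
The first two compare $T$ with a random walk in random environment.
This reverses the zero temperature limit by which the model was found in~\cite{BC17}.
Assume (W), fix $A,\tau>0$, and let
\begin{equation}
\omega_\bz=e^{-c_nw_\bz/\tau}\,\ind_{c_nw_\bz\le A}.
\end{equation}
Given $\omega$, the walk steps from $\bz$ to $\bz+\be_2$ with probability $\omega_\bz$, and to $\bz+\be_1$ otherwise.
For $\bu_n,\bv_n$ as in \eqref{fieldconv}, let $Q_n$ be the conditional probability given $\omega$ that the walk from $\bu_n$ hits $D_{\bv_n}$.

\begin{proposition}\label{prop:temperature}
There is a tight sequence of random variables $N_n$, not depending on $\tau$, such that
\begin{equation}
0\le\min(c_nT(\bu_n;\bv_n),A)-\min(-\tau\log Q_n,A)\le\tau N_n.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:flow}
For any finite number of sequences $(\bu_n;\bv_n)$, the variables $Q_n$ converge jointly in distribution.
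The limit law depends only on $A$, $\tau$ and the limiting points in $\Rup$.
\end{proposition}

The other two propositions are limits of the exact formula.

\begin{proposition}\label{prop:diagonal}
Let $m=\lfloor tn\rfloor$, $i_k=\lfloor-c_nx_k\rfloor$ and $j_r=\lfloor bm-c_ny_r\rfloor$, and use the levels $\alpha_k/c_n$, $\beta_r/c_n$ in \eqref{exact}.
Then \eqref{exact} converges to the determinant in \eqref{fieldformula} as $n\to\infty$.
\end{proposition}

Let $D=q\partial_q$, and put
\[
\psi_1=D\psi(\theta)=\frac\theta{(1-\theta)^2},\qquad\psi_2=D^2\psi(\theta)=\frac{\theta(1+\theta)}{(1-\theta)^3},\qquad\bar\nu=\frac{\rho\theta}{1-\rho\theta}.
\]
Then $\sigma=\ell/\psi_1$ and $\chi=2\ell^2\psi_1/\psi_2$.
Direct differentiation shows that $G_0=\mu\psi+\nu\log q+\log\phi$ satisfies
\begin{equation}\label{critical}
DG_0(\theta)=\mu\psi_1+\nu-\bar\nu=0,\qquad D^2G_0(\theta)=0,\qquad D^3G_0(\theta)=2\gamma.
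\end{equation}
Differentiating the first two identities in $\theta$ gives $\d\nu/\d\theta=2\gamma\psi_1/(\theta\psi_2)>0$, which tends to $\frac32b(1+b)$ as $\theta\to1$.
Uniformly in $\theta$ and $m$ we have
\begin{equation}\label{orders}
\begin{gathered}
\nu\asymp\theta^2,\qquad b-\nu\asymp1-\theta,\qquad\mu\asymp(1-\theta)^3,\\
\ell(1-\theta)\asymp\chi/\ell\asymp\Lambda^{1/3},\qquad\chi\le C\Lambda^{-1/3}m\min(\nu,\mu\psi_1).
\end{gathered}
\end{equation}
The centred passage time
\begin{equation}
Z(\bu;\bv)=\psi_1T(\bu;\bv)+(v_1-u_1)-\bar\nu(v_2-u_2)
\end{equation}
is subadditive, and $\cL_{m,\theta}(x,s;y,t)=-Z([x,s];[y,t])/\ell+O(1/\ell)$.
We call $((\nu j-i)/\chi,j/m)$ the \emph{KPZ coordinates} of $(i,j)$.

\begin{proposition}\label{prop:KPZ}
Let $\Lambda\to\infty$.
Take lattice points $\bu_k$ in a common row and $\bv_r$ in a common row whose KPZ coordinates tend to $(x_k,s)$ and $(y_r,s+t)$, where $t>0$ and $(x_k)$, $(y_r)$ are increasing.
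For all real $f_k,g_r$,
\begin{equation}
\P\big(f_k-Z(\bu_k;\bv_r)/\ell<g_r\text{ for all }k,r\big)\to\P\big(\mathfrak h_tf(y_r)\le g_r\text{ for all }r\big).
\end{equation}
Here $\mathfrak h_tf$ is the KPZ fixed point started from the function $f$ which equals $f_k$ at $x_k$ and $-\infty$ elsewhere.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Fix finitely many sequences and a level $A$.
By Proposition~\ref{prop:flow}, the vector of the variables $\min(-\tau\log Q_n,A)$ converges in law for each $\tau$.
By Proposition~\ref{prop:temperature}, as $\tau\to0$ it approximates the vector of the variables $\min(c_nT,A)$ in probability, uniformly in $n$.
So the laws of the latter vectors form a Cauchy sequence in the Prokhorov metric.
Their limit depends only on $A$ and the limiting points.
As $A$ is arbitrary, the variables $c_nT$ converge jointly in $[0,\infty]$.
The limit laws are consistent, so they define a field $\cT$.
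Its values are finite almost surely by Lemma~\ref{lem:diagtail} below.

Proposition~\ref{prop:diagonal} now gives \eqref{fieldformula} for almost all $(\beta_r)$.
The left-hand side is right-continuous in $(\beta_r)$, and the right-hand side is continuous where all $z_{kr}\ne0$.
Hence the formula holds on all of this set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
The cluster of level $r$ avoids $D_\bv$ exactly when $T(\mathbf 0;\bv)>r$.
By \eqref{fieldformula}, the variables $\cT(0,0;y,t)$ have no atoms in $(0,\infty)$.
So the joint distribution functions of the heights converge to the stated limits.

For tightness, let $\bz$ be the top point of the cluster in some generation.
The next top point is $\bz+\be_2$ if $w_\bz=0$, it is $\bz+\be_1$ if $w_\bz>r$, and it is one of the two otherwise.
The weight $w_\bz$ is independent of the earlier history.
With $r=s/c_n$, the height is therefore the sum of a centred random walk and a non-decreasing process, whose increments are dominated by i.i.d.\ Bernoulli variables of mean $O(n^{-1/2})$.
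After rescaling, both terms are tight with continuous limit points.
\end{proof}

\section{Proofs of the asymptotic statements}\label{s:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:temperature}]
Let $Q(\bz)$ be the conditional probability of hitting $D_{\bv_n}$ from $\bz$.
Let $\widetilde Q(\bz)$ be the maximum, over up-right paths from $\bz$ to $D_{\bv_n}$, of the product of $\omega$ over the vertical steps, with $\widetilde Q(\bz)=0$ if there is no such path.
By Lemma~\ref{lem:free}, $\min(-\tau\log\widetilde Q(\bu_n),A)=\min(c_nT(\bu_n;\bv_n),A)$.
We have
\begin{equation}\label{tworec}
Q(\bz)=\omega_\bz Q(\bz+\be_2)+(1-\omega_\bz)Q(\bz+\be_1),\qquad
\widetilde Q(\bz)=\max\big(\omega_\bz\widetilde Q(\bz+\be_2),\widetilde Q(\bz+\be_1)\big).
\end{equation}
By induction as in Lemma~\ref{lem:free}, $Q(\bz+\be_1)\le Q(\bz)\le Q(\bz+\be_2)$, and the same holds for $\widetilde Q$.
Another induction then gives $Q\ge\widetilde Q$.

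Draw an upward arrow at $\bz$ if $\omega_\bz>0$, and an arrow to the right if $\omega_\bz<1$.
The \emph{highest} path from $\bz$ follows the upward arrow whenever there is one, and the \emph{lowest} path follows the arrow to the right whenever there is one.
Both $Q$ and $\widetilde Q$ are non-decreasing along the highest path and non-increasing along the lowest one.
Call $\bz$ \emph{separating} if these two paths do not meet again up to and including the generation of $\bv_n$.
This is the discrete form of the relevant separation points of~\cite{SSS14}.
Let $N(\bz)$ be the number of separating points before the generation of $\bv_n$ which can be reached from $\bz$ along arrows, including $\bz$ itself.

If $\bz$ is not separating, then $Q$ and $\widetilde Q$ have the same values at $\bz$ as at the meeting point.
If it is separating, then we use $Q(\bz)\le2\max(\omega_\bz Q(\bz+\be_2),Q(\bz+\be_1))$.
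By induction, $Q(\bz)\le2^{N(\bz)}\widetilde Q(\bz)$.
It remains to show that $N_n=N(\bu_n)$ is tight.

Consider the chain on $\{0,1,2,\dots\}$ which starts at $1$, is absorbed at $0$, and has increments $B+B'-1$.
Here $B$ and $B'$ are independent Bernoulli variables with means $\P(\omega>0)$ and $\P(\omega<1)$.
The steps $\pm1$ have probability $\rho(1-\rho)+O(n^{-1/2})$ each.
For $d=O(n)$, the gambler's ruin formulas show that the chain reaches $\lceil\sqrt d\,\rceil$ with probability $O(d^{-1/2})$, and that it reaches this level or $0$ in expected time $O(\sqrt d)$.
So it survives $d$ steps with probability at most $C(1+d)^{-1/2}$.

This chain describes the gap between the highest path from $\bz+\be_2$ and the lowest path from $\bz+\be_1$.
It also describes, backwards in the generations, the size of the interval of points from which $\bz$ can be reached.
Suppose that $\bv_n$ lies $L$ generations after $\bu_n$, and that $\bz$ lies $d$ generations after $\bu_n$.
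For $\bz$ to be counted in $N_n$, it must be reachable from the generation of $\bu_n$, it must have two arrows, and the gap must survive.
These three events depend on disjoint sets of generations.
Their joint probability is at most $C(1+d)^{-1/2}n^{-1/2}(L-d)^{-1/2}$.

The highest and lowest paths from $\bu_n$ are random walks with drift $O(n^{-1/2})$ relative to the diagonal.
For large $W$, with probability close to $1$, all reachable points thus lie in a fixed diagonal strip of width $W\sqrt n$.
The expected number of counted points in that strip is at most $CW\sum_{d<L}(1+d)^{-1/2}(L-d)^{-1/2}\le C'W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
We use the theorem of Howitt and Warren~\cite{HW09}, in the formulation of~\cite[Definition 2.2 and Appendix A]{SSS14}.
Let $\mathsf b(g)=\mathsf b(1)+2\int\sum_{k=0}^{g-2}(1-q)^k\,\varkappa(\d q)$ for a finite measure $\varkappa$ on $[0,1]$.
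For every starting point there is a continuous square integrable semimartingale $(X^1,\dots,X^p)$, unique in law, such that $\langle X^i,X^j\rangle_t=\int_0^t\ind_{X^i_s=X^j_s}\,\d s$ and
\[
\max_{i\in S}X_t^i-\int_0^t\mathsf b(g_S(X_s))\,\d s
\]
is a martingale for each non-empty $S\subset\{1,\dots,p\}$.
Here $g_S$ is the number of indices in $S$ at which the maximum is attained.
The convergence results in those papers assume asymptotically symmetric steps, so we check convergence directly.

Run $p$ conditionally independent walks in the environment $\omega$, starting in a common generation, and rescale them by $\pi_n$.
Under the averaged law they form a Markov chain, with $(1+b)n$ steps per unit time and step sizes $b/c_n$ and $-1/c_n$.
The maximum over $S$ takes the positive step exactly when one of the $g=g_S$ walks at the top does.
Its drift per unit time is thus
\[
\frac{(1+b)^2n}{c_n}\Big(\E\big[1-(1-\omega)^g\big]-(1-\rho)\Big)\to\int_0^A\big(1-(1-e^{-x/\tau})^g\big)\,\d x=:\mathsf b(g)
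\]
by (W).
This $\mathsf b$ has the required form, with $\varkappa(\d q)=\frac\tau2(1-q)\,\d q$ on $[e^{-A/\tau},1]$.
The covariance per unit time of two walks is $0$ when they are at different sites, and it tends to $1$ when they are at the same site.
The walks are tight and have uniformly bounded moments of all orders on bounded time intervals.

The difference $Y$ of two walks is a martingale.
Apply a convex function with $|\varphi'|\le2\eta$ and $\varphi''=1$ on $[-2\eta,2\eta]$ to $Y$.
This gives $\E\int_0^t\ind_{0<|Y_s|<\eta}\,\d s\le C_t\eta$ for large $n$, and the bound passes to every limit point.
The functions $g_S$ and $\ind_{x^i=x^j}$ are continuous on the closed set where any two coordinates are either equal or at least $\eta$ apart.
Replace them by bounded continuous extensions from this set, and let $\eta\to0$.
It follows that their time integrals converge jointly with the walks.
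So every limit point solves the martingale problem, and the walks converge whenever their starting points do.

The Markov property at the successive starting times extends this to walks which start in different generations.
A mixed moment of the variables $Q_n$ is the probability that each of several such walks hits its half-line.
These probabilities converge, because each limiting coordinate is a Brownian motion with drift and so has no atoms.
Since $0\le Q_n\le1$, the proposition follows.
\end{proof}

The next two proofs use the same criterion.
After conjugating the operators in \eqref{discreteops} by diagonal matrices, we identify sequences with step functions of mesh $\delta\to0$.
A matrix $M$ then has the kernel $M/\delta$.
The determinant in \eqref{exact} converges under the following two conditions.
\begin{enumerate}
\item[(i)] The kernels of $\sS$ and $\bar\sS$ converge pointwise and are dominated by a square integrable function.
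\item[(ii)] The off-diagonal blocks of $\sA$ and $\sB$ are compressions of convolutions with weakly convergent finite measures.
\end{enumerate}
Indeed, (i) gives convergence in Hilbert--Schmidt norm.
Translations are continuous in $L^2$, so (ii) gives strong convergence of the blocks.
The same then holds for $\sA^{-1}$ and $\sB^{-1}$, which are polynomials in these blocks.
Hence $(\sA^{-1}\sS)(\sB^{-1}\bar\sS)$ converges in trace norm.

\begin{proof}[Proof of Proposition~\ref{prop:diagonal}]
Let $\eps=1/c_n$.
We use the coordinate $\lambda=-\eps i$ for sources and $\lambda'=\eps(bm-j)$ for targets, and we conjugate by the exponential of the coordinate.
We also multiply $\sS$ by $\eps\phi(1)^{-m}$ and divide $\bar\sS$ by the same number.
For $q=e^{-\eps v}$ we have, locally uniformly in $v\ne0$,
\[
\eps\psi(q)\to\frac1v,\qquad\frac{1-q}\eps\to v,\qquad\left(\frac{q^b\phi(q)}{\phi(1)}\right)^m\to e^{-tv^2/2},
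\]
and $q^{j-i}=q^{bm}e^{(\lambda'-\lambda)v}$.
So the integrands converge to those in \eqref{limitops}.

For $\sS$ we take the circle $|q-1|=\eps/2$, on which $v$ stays in a fixed annulus.
For $\bar\sS$ we take $v=2+\I u$ with $|u|\le\pi/\eps$.
There $|\phi(q)|\ge\phi(|q|)e^{c\eps^2u^2}$, $|\eps\psi(q)|\le1$ and $|1-q|\le\eps|v|$, which gives Gaussian domination in $u$.
Both conjugated kernels therefore converge, and they are bounded by $Ce^{-(\lambda'-\lambda)/3}$.
This proves (i).
For $z>0$, the conjugated $V_{\eps z}$ is convolution with a positive measure whose Laplace transform is $\exp(\eps z\psi(e^{-\eps(1+v)}))$.
This tends to $e^{z/(1+v)}$, the symbol of the conjugated $e^{z\mathcal I}$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:KPZ}]
By translation we may assume that $\bu_k=(i_k,0)$ and $\bv_r=(j_r,m')$, where $m'/m\to t$.
The event in question is the event in \eqref{exact}, with $m'$ rows and
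\[
\alpha_k=-(i_k+\ell f_k)/\psi_1,\qquad\beta_r=(\bar\nu m'-j_r-\ell g_r)/\psi_1.
\]
By \eqref{orders}, for large $\Lambda$ the ordering assumptions of Proposition~\ref{prop:exact} hold and all $z_{kr}$ are positive.
We use the coordinates
\[
\lambda=f_k-(i-i_k)/\ell\le f_k,\qquad\lambda'=g_r+(j_r-j)/\ell\ge g_r.
\]
We conjugate by $\theta^ie^{\alpha_k\psi(\theta)}$ on the source spaces and by $\theta^je^{\beta_r\psi(\theta)}\phi(\theta)^{m'}$ on the target spaces.
We also multiply $\sS$ by $1-\theta$ and divide $\bar\sS$ by $1-\theta$.

\emph{The blocks of $\sA$ and $\sB$.}
For $k<k'$, the conjugated block $\sA_{kk'}$ is convolution with the compound Poisson law whose cumulant generating function is $u\mapsto(\alpha_{k'}-\alpha_k)(\psi(\theta e^u)-\psi(\theta))$.
In the $\lambda$ coordinates this law has mean $0$, and its variance tends to $2(x_{k'}-x_k)$.
For $q=\theta e^{U/\ell}$ with $U$ bounded, we have $q\sim\theta$ and $1-q\sim1-\theta$, and therefore
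\begin{equation}\label{psi3}
D^3\psi(q)=O(\psi_2/(1-\theta)).
\end{equation}
So the remainder after the quadratic term is $O(1/(\ell(1-\theta)))=o(1)$.
Hence $\sA_{kk'}\to e^{(x_{k'}-x_k)\partial^2}$, and in the same way $\sB_{rr'}\to e^{(y_{r'}-y_r)\partial^2}$.
This proves (ii).

\emph{The local expansion.}
Fix $k,r$.
Write $z=z_{kr}$, $N=j_r-i_k$ and $p=(i-i_k)+(j_r-j)\ge0$, and let $G=z\psi+N\log q+m'\log\phi$.
The conjugated entries of $\sS$ and $\bar\sS$ are
\begin{equation}\label{twointegrals}
\frac1{2\pi\I}\oint_1e^{G(q)-G(\theta)}\Big(\frac\theta q\Big)^p\frac{1-\theta}{q-1}\,\frac{\d q}q,\qquad
\frac1{2\pi\I}\oint_0e^{G(\theta)-G(q)}\Big(\frac q\theta\Big)^p\frac{1-q}{1-\theta}\,\frac{\d q}q.
\end{equation}
We have $G=m'G_0+(z-\mu m')\psi+(N-\nu m')\log q$.
By \eqref{critical},
\[
DG(\theta)=\ell(f_k-g_r),\qquad D^2G(\theta)=(z-\mu m')\psi_2=2\ell^2(y_r-x_k+o(1)).
\]
Since $\mu-\rho=O(\theta)$, for $q$ as in \eqref{psi3} we have
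\[
D^4G_0(q)=(\mu-\rho)q+\sum_{l\ge2}(\mu l^4-\rho^ll^3)q^l=O\big(\theta^2(1-\theta)^{-2}\big)=O\big(\gamma/(1-\theta)\big).
\]
Together with \eqref{psi3}, this shows that
\begin{equation}\label{cubic}
G(\theta e^{U/\ell})-G(\theta)\to\frac t3U^3+(y_r-x_k)U^2+(f_k-g_r)U
\end{equation}
locally uniformly in $U$.
The derivatives converge as well.
Fix $\kappa$ with $t\kappa\ge|y_r-x_k|+1$, and let $q_\pm=\theta e^{\pm\kappa/\ell}$.
For large $\Lambda$ we get $\pm D^2G(q_\pm)\ge\frac32\ell^2$ and $DG(q_\pm)=O(\ell)$.

\emph{The first integral.}
Take $q=1-\varrho e^{\I\varphi}$ with $\varrho=1-q_+$.
On this circle $\Re\psi$, $|q|^2$ and $|\phi|^2$ are affine functions of $\cos\varphi$.
Since $N,m'\ge0$, it follows that $\Re G$ is concave in $\cos\varphi$.
Its derivative in $\cos\varphi$ at $\varphi=0$ is
\[
-\partial_\varphi^2\Re G\big|_{\varphi=0}=\frac{\varrho^2}{q_+^2}\left(D^2G(q_+)-\frac{DG(q_+)}\varrho\right)\ge\frac{\varrho^2\ell^2}{q_+^2},
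\]
because $\varrho\ell\to\infty$.
With $\varphi=q_+u/(\varrho\ell)$, concavity gives $\Re G(q)\le G(q_+)-cu^2$ on the whole circle.
Moreover $|q|\ge q_+$, $|\d q/q|\le\d u/\ell$ and $|q-1|\sim1-\theta$.
For fixed $u$, the variable $U$ tends to $\kappa-\I u$.

\emph{The second integral.}
Take $q=q_-e^{\I\varphi}$, and let $Y=2q_-(1-\cos\varphi)\in[0,4]$.
Put $Y_1=(1-q_-)^2$ and $Y_2=(1-\rho q_-)^2/\rho$, so that $Y_1\le Y_2$ and $Y_2\ge(1-\rho)^2$.
Up to an additive constant,
\[
\Re G=\frac{z(1-q_-^2)}{2(Y_1+Y)}+\frac{m'}2\log(Y_2+Y).
\]
The function $(Y_2+Y)/(Y_1+Y)^2$ is decreasing in $Y$.
As $z>0$, the function $(Y_2+Y)\,\partial_Y\Re G$ is therefore increasing.
At $Y=0$ we have $2q_-\partial_Y\Re G=-D^2G(q_-)\ge\ell^2$.
With $\varphi=u/\ell$, we conclude that $\Re G(q)\ge G(q_-)+cu^2$ on the whole circle.
Moreover $|1-q|\le C(1-\theta)(1+|u|)$.

In both integrals the factor containing $p$ is at most $e^{-\kappa p/\ell}$ in absolute value.
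Dominated convergence and \eqref{cubic} now prove (i), with the limits
\[
\sS_{kr}(\lambda,\lambda')\to S_{t,y_r-x_k}(\lambda-\lambda'),\qquad\bar\sS_{rk}(\lambda',\lambda)\to S_{t,x_k-y_r}(\lambda-\lambda').
\]
Here $S_{t,x}(\lambda)=\frac1{2\pi\I}\int_{\kappa+\I\R}e^{tU^3/3+xU^2+\lambda U}\,\d U$.

\emph{Identification of the limit.}
Let $S_{t,x}$ also denote the operator with kernel $S_{t,x}(\lambda-\lambda')$, and let $P_k$ now be the projection to $(-\infty,f_k]$.
We recall the formula of~\cite{MQR21} for finitely many narrow wedges; see also~\cite{NQR20,QR22}.
It states that $\P(\mathfrak h_tf(y_r)\le g_r\text{ for all }r)=\det(I-\mathbf K)$ on $\bigoplus_rL^2([g_r,\infty))$, where
\begin{multline*}
\mathbf K_{rr'}=-\ind_{r<r'}e^{(y_{r'}-y_r)\partial^2}\\
+\sum_{l\ge1}(-1)^{l+1}\sum_{k_1<\dots<k_l}S^*_{t,x_{k_1}-y_r}P_{k_1}e^{(x_{k_2}-x_{k_1})\partial^2}P_{k_2}\cdots e^{(x_{k_l}-x_{k_{l-1}})\partial^2}P_{k_l}S_{t,y_{r'}-x_{k_l}}.
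\end{multline*}
In terms of our limiting operators, $I-\mathbf K=\sB-\bar\sS\sA^{-1}\sS$.
After the usual conjugation of the $r$th space by $(1+\lambda^2)^r$, the operator $\sB-I$ is trace class and nilpotent, so $\det\sB=1$.
Therefore $\det(I-\mathbf K)=\det(I-\sB^{-1}\bar\sS\sA^{-1}\sS)$, which is the limit of \eqref{exact}.
\end{proof}

\section{Directed landscape limit}\label{s:landscape}

We use Theorem 1.2 of~\cite{DZ24}, which we now recall.
Let NW be the set of functions $\R\to\Q\cup\{-\infty\}$ which are finite exactly on a non-empty finite subset of $\Q$.
Let $\mathcal K_{s,t}$, for rational $s\le t$, be random maps from NW to the state space of the KPZ fixed point, with the following properties.
\begin{enumerate}
\item The function $\mathcal K_{s,t}f$ has the law of $\mathfrak h_{t-s}f$.
\item The maps which belong to disjoint time intervals are independent.
\item If $s\le r<t$, $f,g\in\mathrm{NW}$ and $g\le\mathcal K_{s,r}f$, then $\mathcal K_{r,t}g\le\mathcal K_{s,t}f$.
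\item For rational $c$, we have $\mathcal K_{s,t}(f+c)=\mathcal K_{s,t}f+c$.
\end{enumerate}
Then there is a directed landscape $\cL$ such that $\mathcal K_{s,t}f(y)=\sup_x(f(x)+\cL(x,s;y,t))$ for $s<t$.

Uniform convergence needs one further estimate, which is proved in Section~\ref{s:decay}.
For $o,o'\in\R^2$ let $\bar\cL(o;o')=-Z([o];[o'])/\ell$.
For $o=(x,t)$ define the grid points
\[
o_k^-=\big(4^{-k}\lfloor4^kx\rfloor,\,8^{-k}(\lfloor8^kt\rfloor-2)\big),\qquad o_k^+=\big(4^{-k}\lfloor4^kx\rfloor,\,8^{-k}(\lfloor8^kt\rfloor+3)\big).
\]

\begin{proposition}\label{prop:short}
For each compact set in $\R^2$ there is a constant $C$ with the following property.
For every $k\ge1$ and all large enough $\Lambda$, with probability at least $1-C2^{-k}$, both $\bar\cL(o_k^-;o)$ and $\bar\cL(o;o_k^+)$ are at least $-4\cdot2^{-k/2}$ for all $o$ in the set.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:landscape}]
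By Proposition~\ref{prop:KPZ}, the restriction of $\bar\cL$ to the rational points of $\Rup$ is tight.
Let $\mathcal M$ be a limit point.
It satisfies $\mathcal M(o;o')+\mathcal M(o';o'')\le\mathcal M(o;o'')$, and it is independent over disjoint time intervals.
For $f\in\mathrm{NW}$ and rational $y$, define $\mathcal K_{s,s}f=f$ and
\[
\mathcal K_{s,t}f(y)=\max_x\big(f(x)+\mathcal M(x,s;y,t)\big),\qquad s<t.
\]
By Proposition~\ref{prop:KPZ}, this has the law of $\mathfrak h_{t-s}f$ restricted to $\Q$.
The KPZ fixed point is continuous in space at positive times, so $\mathcal K_{s,t}f$ extends continuously to $\R$, and property 1 holds.
Properties 2 and 4 are clear.
Property 3 follows from the inequality for $\mathcal M$, because $g$ is finite only at rational points.
Taking $f$ to be a single narrow wedge shows that $\mathcal M$ is the restriction of a directed landscape.

By Skorokhod's theorem, we may thus assume that $\bar\cL\to\cL$ almost surely at all rational points.
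Fix a compact subset of $\Rup$ and a large $k$.
On the event of Proposition~\ref{prop:short}, the subadditivity of $Z$ gives
\[
\bar\cL(o_k^+;p_k^-)-8\cdot2^{-k/2}\le\bar\cL(o;p)\le\bar\cL(o_k^-;p_k^+)+8\cdot2^{-k/2}
\]
for all $(o;p)$ in this set.
The two bounds involve only finitely many rational points, and $\cL$ is continuous.
Letting first $\Lambda\to\infty$ and then $k\to\infty$ proves local uniform convergence.

Now fix $\theta$, so that $\sigma\asymp\ell\asymp m^{1/3}$.
Let $\eta>0$ and $L=\lceil\eta\ell\rceil$, and let the KPZ coordinates of $(\bu;\bv)$ range over a compact subset of $\Rup$.
Since $L=o(\chi)$, the first part gives $Z(\bu;\bv-L\be_1)-Z(\bu;\bv)=o(\ell)$ uniformly, in probability.
So with probability tending to $1$, we have $T(\bu;\bv-L\be_1)>T(\bu;\bv)$ for all these pairs.
On that event an optimal path to $D_\bv$ enters the row of $\bv$ less than $L$ steps to the left of $\bv$.
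Hence $T^{\rm pp}(\bu;\bv)-T(\bu;\bv)$ is at most the sum of the $L$ horizontal weights preceding $\bv$.
By a Chernoff bound and a union bound over polynomially many $\bv$, all these sums are at most $CL$ with probability tending to $1$.
As $\eta$ is arbitrary, the claim for $T^{\rm pp}$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shear}]
Denote the left-hand side of \eqref{shear} by $\cL^h$.
For fixed $h$, take $m=n$ and $\theta=1-2h/(3c_n)$.
As $n\to\infty$, formulas \eqref{constants} and \eqref{scales} give $\pi_n([x,t])\to\langle x,t\rangle$ and
\[
c_n\mu m\to\frac{4h^3}{27},\quad c_n\sigma\to\Big(\frac23\Big)^{4/3}h^{5/3},\quad\frac\chi\ell\to\Big(\frac23\Big)^{1/3}h^{2/3},\quad\Lambda\to\frac{4h^2}{9b(1+b)}.
\]
By Theorem~\ref{thm:field}, the finite-dimensional distributions of $\cL_{m,\theta}$ converge to those of $\cL^h$.

Theorem~\ref{thm:landscape} holds along every sequence, so it is uniform in the following sense.
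Any given finite-dimensional distribution of $\cL_{m,\theta}$ is arbitrarily close to that of $\cL$ for all pairs $(m,\theta)$ with $\Lambda$ large enough.
Furthermore, given a compact set and $\eps>0$, there are $\delta$ and $\Lambda_1$ such that for $\Lambda\ge\Lambda_1$ the oscillation of $\cL_{m,\theta}$ over distance $\delta$ in that set exceeds $\eps$ with probability at most $\eps$.
For large $h$, both statements pass to the limit $\cL^h$.
The second one passes first on finite subsets, by the portmanteau theorem, and then on the whole set by separability.
Together they give the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
Denote the general weights by $w'$ and their passage times by $T'$.
Couple each $w'_\bz$ with a Bernoulli-Exponential $w_\bz$ through the quantile functions.
There is an $\eps_0>0$ such that $|w'-w|\le C\min(w,w')^2$ whenever $\min(w,w')\le\eps_0$.
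No edge of an optimal path is heavier than the whole path.
Using each optimal path of Lemma~\ref{lem:free} in the other model, we get $|T'-T|\le C'T^2$ whenever $T$ is small enough.
By Theorem~\ref{thm:landscape} and \eqref{orders}, $T=O(\mu m)$ uniformly on compact sets with probability tending to $1$.
Finally $\mu m\to0$ and $(\mu m)^2/\sigma\asymp(m^5(1-\theta)^{13})^{1/3}\to0$.
\end{proof}

\section{Decay bounds}\label{s:decay}

In this section we turn the tightness given by Proposition~\ref{prop:KPZ} into moment bounds, and then prove Proposition~\ref{prop:short}.
We write $\ell_m,\chi_m,\Lambda_m$ to show the dependence on $m$, and $Z(i,j)=Z(\mathbf 0;(i,j))$.
All constants are uniform in $\theta$.
Proposition~\ref{prop:KPZ} holds along every sequence.
Hence for each $\delta>0$ there are $M$ and $\Lambda_0$ such that
\begin{equation}\label{tight}
\P(Z(i,m)>M\ell_m)\le\delta\qquad\text{whenever }\Lambda_m\ge\Lambda_0\text{ and }|i-\nu m|\le4\chi_m.
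\end{equation}
By increasing $\Lambda_0$, we may assume that such $i$ are non-negative and that $\chi_m\ge1$.

\begin{lemma}\label{lem:diagtail}
Let $p,B\ge1$.
Let $T^*$ be the maximum of $T(\mathbf 0;(i,j))$ over $m\le j\le Bm$ and $i\ge\max(0,bj-B\sqrt m)$.
Then $\|T^*\|_p\le Cm^{-1/2}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Let $J$ be an integer with $J_0\le J\le c\sqrt m$, where $J_0$ is large and $c$ is small.
Put $m'=\lfloor m/J\rfloor$ and $i'=\lfloor bm'-\sqrt m\rfloor$, and choose $\theta'$ with $\nu(\theta')m'=i'$.
By \eqref{orders}, $1-\theta'\asymp J/\sqrt m$.
For the pair $(m',\theta')$ we thus have $\Lambda\asymp J$ and $\sigma\le C\mu m'\asymp J^2/\sqrt m$.
By \eqref{tight}, a displacement by $(i',m')$ costs at most $C_0J^2/\sqrt m$ with probability at least $1/2$.

The \emph{free path} goes up when $w=0$ and to the right otherwise.
It costs nothing, and its horizontal moves in successive rows are i.i.d.\ geometric variables of mean $b$.
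We build a path through $J$ consecutive strips of $m'$ rows each.
In each strip we make the displacement $(i',m')$ if it costs at most $C_0J^2/\sqrt m$, and otherwise we follow the free path.
After the last strip we follow the free path.

The total cost is at most $C_0J^3/\sqrt m$.
The number $S$ of strips of the first kind dominates a binomial variable with parameters $J$ and $1/2$.
The path enters each row $j\in[m,Bm]$ at a column which is at most $bj-S\sqrt m+\Delta$.
Here $\Delta$ is the sum of the absolute deviations from the mean of the free paths across the $J$ strips, plus the maximal deviation of the final free path.
For every $p'$ we have $\|\Delta\|_{p'}\le C_{p'}\sqrt{Jm}$.
If $S\ge J/4$, $\Delta\le J\sqrt m/8$ and $J_0\ge8B$, then every point in the definition of $T^*$ can be reached from this path by horizontal steps.
Hence
\[
\P(\sqrt m\,T^*>C_0J^3)\le C_{p'}J^{-p'/2},\qquad J_0\le J\le c\sqrt m.
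\]
For larger values we use $T^*\le\sum_{0\le j<Bm}w_{(0,j)}$, which gives $\|\sqrt m\,T^*\|_{2p}\le Cm^{3/2}$.
The event $\sqrt m\,T^*>C_0\lfloor c\sqrt m\rfloor^3$ has probability smaller than any power of $1/m$.
By the Cauchy--Schwarz inequality its contribution to the $p$th moment is bounded.
\end{proof}

\begin{lemma}\label{lem:cell}
Let $p,B\ge1$, and suppose that $B^{-1}\le\Lambda_m\le B$.
Then the maximum of $Z(i,j)_+$ over $m\le j\le Bm$, $i\ge0$ and $|i-\nu j|\le B\chi_m$ has $L^p$ norm at most $C\ell_m$.
\end{lemma}

\begin{proof}
If $\theta\le1/2$, then $m\asymp\theta^{-2}$, $\ell_m\asymp1$ and $i=O(1)$.
Going straight up from the origin, we get
\[
Z(i,j)\le\psi_1\sum_{0\le l<j}(w_{(0,l)}-\rho)+j(\rho\psi_1-\bar\nu)+i.
\]
Here $\psi_1=O(m^{-1/2})$ and $\rho\psi_1-\bar\nu=O(\theta^2)$, so Doob's inequality gives the claim.

If $\theta>1/2$, then $\ell_m\asymp\chi_m\asymp\sqrt m$ and $\psi_1\asymp m$.
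Also $b-\nu$ and $b-\bar\nu$ are $O(m^{-1/2})$.
So $Z\le CmT^*+C\sqrt m$, with $T^*$ as in Lemma~\ref{lem:diagtail} for a larger $B$.
\end{proof}

\begin{lemma}\label{lem:moment}
There are $C$ and $\Lambda_0$ such that $\|Z(i,m)_+\|_{12}\le C\ell_m$ whenever $\Lambda_m\ge\Lambda_0$ and $|i-\nu m|\le4\chi_m$.
\end{lemma}

\begin{proof}
Fix $\theta$, and let $u(m)$ be the maximum of $\|Z(i,m)_+\|_{12}/\ell_m$ over the allowed $i$.
Rosenthal's inequality for independent non-negative variables states that
\[
\Big\|\sum_lX_l\Big\|_{12}\le C_1\Big(\sum_l\E X_l+\Big(\sum_l\E X_l^{12}\Big)^{1/12}\Big)
\]
with an absolute constant $C_1$.
Choose an integer $L\ge16$ with $C_1(2/L)^{1/3}(1+L^{1/12})\le1/2$.
Take $M$ and $\Lambda_0\ge1$ from \eqref{tight} for $\delta=L^{-2}$.
Lemma~\ref{lem:cell} bounds $u(m)$ when $\Lambda_0\le\Lambda_m\le2L\Lambda_0$.

For larger $\Lambda_m$, cut the segment from $\mathbf 0$ to $(i,m)$ at the rows $\lfloor lm/L\rfloor$, and round the columns down.
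The $l$th piece has $m_l\in[m/(2L),2m/L]$ rows.
Its horizontal displacement differs from $\nu m_l$ by at most $4\chi_mm_l/m+1\le4\chi_{m_l}$.
Let $X_l$ be the positive part of $Z$ over this piece, divided by $\ell_{m_l}$, and let $u^*=\max_lu(m_l)$.
The $X_l$ are independent.
By \eqref{tight} and H\"older's inequality, $\E X_l\le M+\delta^{11/12}u^*\le M+u^*/L$.
Subadditivity and Rosenthal's inequality give
\[
u(m)\le C_1(2/L)^{1/3}\big(LM+(1+L^{1/12})u^*\big)\le C+u^*/2.
\]
The lemma follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
We use a chaining argument, as in~\cite{DOV22}.
Let $k_1$ be the largest integer with $8^{-k_1}\Lambda\ge\Lambda_0$, where $\Lambda_0$ is a large constant.
We may assume that $k_1>k$.
Join $o_k^-$ to $o$ through the points $o_{k+1}^-,\dots,o_{k_1}^-$.

For $k\le l<k_1$, the points $o_l^-$ and $o_{l+1}^-$ are between $\frac32\cdot8^{-l}$ and $3\cdot8^{-l}$ apart in time, and at most $4^{-l}$ apart in space.
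Lemma~\ref{lem:moment} applies to the corresponding lattice points.
By Markov's inequality,
\[
\P\big(\bar\cL(o_l^-;o_{l+1}^-)<-2^{-l/2}\big)\le C(2^{-l}/2^{-l/2})^{12}=C2^{-6l}.
\]
As $o$ ranges over the compact set, at most $C2^{5l}$ such pairs occur.

For the last step, apply Lemma~\ref{lem:cell} with $\lceil8^{-k_1}m\rceil$ in place of $m$.
It gives the same bound, with $l=k_1$, for the infimum of $\bar\cL(o_{k_1}^-;o)$ over all $o$ with a given $o_{k_1}^-$.
Outside an event of probability at most $C\sum_{l\ge k}2^{-l}$, the subadditivity of $Z$ therefore gives
\[
\bar\cL(o_k^-;o)\ge-\sum_{l\ge k}2^{-l/2}\ge-4\cdot2^{-k/2}.
\]
The bound on $\bar\cL(o;o_k^+)$ is proved in the same way, because the law of $Z$ is invariant under $(\bu;\bv)\mapsto(-\bv;-\bu)$.
\end{proof}

\begin{thebibliography}{MQR21}

\bibitem[BC17]{BC17}
G.~Barraquand and I.~Corwin.
Random-walk in Beta-distributed random environment.
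\emph{Probab. Theory Related Fields}, 167:1057--1116, 2017.

\bibitem[Bel25]{Bel25}
C.~Belair.
Convergence of discrete percolation models to the Brownian web distance.
arXiv:2510.06450.

\bibitem[BR19]{BR19}
G.~Barraquand and M.~Rychnovsky.
Tracy--Widom asymptotics for a river delta model.
In \emph{Stochastic Dynamics Out of Equilibrium}, Springer, 2019.

\bibitem[DOV22]{DOV22}
D.~Dauvergne, J.~Ortmann, and B.~Vir\'ag.
The directed landscape.
\emph{Acta Math.}, 229:201--285, 2022.

\bibitem[DP20]{DP20}
A.~E. Derbyshev and A.~M. Povolotsky.
Nonstationary generalized TASEP in KPZ and jamming regimes.
arXiv:2012.00814.

\bibitem[DV21]{DV21}
D.~Dauvergne and B.~Vir\'ag.
The scaling limit of the longest increasing subsequence.
arXiv:2104.08223.

\bibitem[DZ24]{DZ24}
D.~Dauvergne and L.~Zhang.
Characterization of the directed landscape from the KPZ fixed point.
arXiv:2412.13032.

\bibitem[HW09]{HW09}
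C.~Howitt and J.~Warren.
Consistent families of Brownian motions and stochastic flows of kernels.
\emph{Ann. Probab.}, 37:1237--1272, 2009.

\bibitem[MQR21]{MQR21}
K.~Matetski, J.~Quastel, and D.~Remenik.
The KPZ fixed point.
\emph{Acta Math.}, 227:115--203, 2021.

\bibitem[MR23]{MR23}
K.~Matetski and D.~Remenik.
TASEP and generalizations: method for exact solution.
\emph{Probab. Theory Related Fields}, 185:615--698, 2023.

\bibitem[NQR20]{NQR20}
M.~Nica, J.~Quastel, and D.~Remenik.
One-sided reflected Brownian motions and the KPZ fixed point.
\emph{Forum Math. Sigma}, 8, 2020. arXiv:2002.02922.

\bibitem[QR22]{QR22}
J.~Quastel and D.~Remenik.
KP governs random growth off a one dimensional substrate.
\emph{Forum Math. Pi}, 10, 2022. arXiv:1908.10353.

\bibitem[Rah26]{Rah26}
M.~Rahman.
The transition between order to disorder in the Sepp\"al\"ainen--Johansson model.
arXiv:2610.22557.

\bibitem[Ran24]{Ran24}
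J.~Ransford.
Limit shape formulas for a generalized Sepp\"al\"ainen--Johansson model.
arXiv:2401.06759.

\bibitem[RVV26]{RVV26}
J.~Ransford, B.~Vet\H o, and B.~Vir\'ag.
The dynamical Sepp\"al\"ainen--Johansson model and the Brownian web landscape.
arXiv:2611.16599.

\bibitem[Sch97]{Sch97}
G.~M. Sch\"utz.
Exact solution of the master equation for the asymmetric exclusion process.
\emph{J. Stat. Phys.}, 88:427--445, 1997.

\bibitem[SSS14]{SSS14}
E.~Schertzer, R.~Sun, and J.~M. Swart.
Stochastic flows in the Brownian web and net.
\emph{Mem. Amer. Math. Soc.}, 227, 2014. arXiv:1011.3895.

\bibitem[Vet24]{Vet24}
B.~Vet\H o.
Fluctuations around the diagonal in Bernoulli-Exponential first passage percolation.
\emph{Electron. Commun. Probab.}, 29, no.~31, 2024.
Statements are numbered as in arXiv:2306.09073.

\bibitem[Vet26]{Vet26}
B.~Vet\H o.
The Brownian web distance.
Lecture slides, \emph{Recent Progress on Self-Interacting Processes and Non-Reversible Monte Carlo}, 20 May 2026.

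\bibitem[VV26]{VV26}
B.~Vet\H o and B.~Vir\'ag.
The geometry of coalescing random walks, the Brownian web distance and KPZ universality.
\emph{Ann. Probab.}, to appear. arXiv:2305.15246.

\end{thebibliography}
\end{document}
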